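\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Next}{Next}

\title[A quantitative rectifiability lemma]{A quantitative rectifiability lemma and the finiteness of Hausdorff measure}
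\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Lellis and Fleschler proved that the rectifiability of a Souslin set can be tested on the Frostman measures which it carries. We show that the same measures control the size of the set. If each of them has Jones energy at most $\Lambda$ times its mass, then $\HH^k(E\cap B_r)\le (2+\Lambda+\Omega)^{C(1+\Lambda)}r^k$, where $\Omega$ measures the Hausdorff content of the parts of $E$ which lie away from its approximating planes. These hypotheses characterize upper regular sets with a Carleson condition on the $\beta$-numbers. With no assumption on $\Omega$, the same bound on the energy at resolution $s$ implies that $s^{-k}(\log \frac1s)^{C(1+\Lambda)}$ cubes of side $s$ suffice to cover the set. Both estimates are optimal up to the constant $C$, the first in the range $\Omega\gtrsim\Lambda^2$. This determines how much of the Naber--Valtorta measure estimates follows from their estimate of the $\beta$-numbers alone.
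\end{abstract}

\maketitle

\section{Introduction}

In this note we bound the Hausdorff measure and the covering numbers of a set using only information on the Frostman measures which it carries. The qualitative model is a theorem of De Lellis and Fleschler \cite{DF}, due to Besicovitch \cite{Be} in the plane: a Souslin set which is not $\HH^k$-$\sigma$-finite carries a purely unrectifiable Frostman measure.

Fix integers $1\le k<n$ and a resolution $s$, which is either $0$ or an integer power of $2$. Let $\QQ_s$ be the family of half-open dyadic cubes $Q\subset\mathbb R^n$ of sidelength $\ell(Q)\ge s$, and let $3Q$ be the union of $Q$ and its $3^n-1$ neighbors of the same size. For $A\subset\mathbb R^n$ we define the content
\[
\CC_s(A):=\inf\Big\{\sum_i\ell(Q_i)^k:\ A\subset\bigcup_iQ_i,\ Q_i\in\QQ_s\Big\}.
\]
We set $\MM_0:=\HH^k$, while for $s>0$ we let $\MM_s(A)$ be $s^k$ times the number of dyadic cubes of side $s$ which meet $A$.

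A finite Borel measure $\mu$, of mass $\|\mu\|$, is \emph{carried by $E$} if it vanishes outside a Borel subset of $E$. It is \emph{$s$-Frostman} if
\[
\mu(Q)\le\ell(Q)^k\qquad\mbox{for every $Q\in\QQ_s$.}
\]
Given a set $E$ and a number $\delta\in(0,1)$, we define
\begin{align*}
\beta_\mu(Q)^2&:=\inf_L\ \ell(Q)^{-k-2}\int_{3Q}\dist^2(y,L)\,d\mu(y),\\
\omega_E(Q)&:=\inf_L\ \ell(Q)^{-k}\,\CC_s\big(\{y\in E\cap3Q:\dist(y,L)>\delta\ell(Q)\}\big),
\end{align*}
where $L$ runs over affine $k$-planes. We only look at the cubes \emph{charged} by $\mu$, namely at the family $\Ch(\mu):=\{Q\in\QQ_s:\mu(3Q)>\delta\ell(Q)^k\}$. Let $\Lambda_s(E)$ and $\Omega_s(E)$ be the least constants in $[0,\infty]$ such that the Jones energy $J(\mu)$ and its counterpart for $\omega_E$ satisfy
\[
J(\mu):=\sum_{Q\in\Ch(\mu)}\beta_\mu(Q)^2\ell(Q)^k\le\Lambda_s(E)\|\mu\|,\qquad
\sum_{Q\in\Ch(\mu)}\omega_E(Q)\,\ell(Q)^k\le\Omega_s(E)\|\mu\|
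\]
for all $s$-Frostman measures $\mu$ carried by $E$. Both constants can only increase as $\delta$ decreases.

\begin{theorem}\label{t:main}
There are positive constants $\delta_0(n)$ and $C(n)$ with the following property. Let $\delta\le\delta_0$ and let $E\subset\mathbb R^n$ be any set, assumed to be Souslin if $s=0$. If $\Lambda=\Lambda_s(E)$ and $\Omega=\Omega_s(E)$ are finite, then
\[
\MM_s(E\cap Q)\le(2+\Lambda+\Omega)^{C(1+\Lambda)}\,\ell(Q)^k\qquad\mbox{for every $Q\in\QQ_s$.}
\]
\end{theorem}

Except in Corollary \ref{c:iff}, we apply the theorem with $\delta=\delta_0$. The exponent does not involve $\Omega$, which at positive resolution is at most a constant times the number of scales. Hence the Jones energy alone gives an estimate.

\begin{corollary}\label{c:log}
If $E\subset[0,1)^n$ and $s=2^{-m}$ with $m\ge2$, then $E$ meets at most $s^{-k}\,m^{C(1+\Lambda_s(E))}$ dyadic cubes of side $s$.
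\end{corollary}

The hypotheses of the theorem are also necessary, in the following sense.

\begin{corollary}\label{c:iff}
Let $E\subset\mathbb R^n$ be a Souslin set and $\sigma:=\HH^k\res E$. The following are equivalent.
\begin{itemize}
\item[(a)] $\Lambda_0(E)$ and $\Omega_0(E)$ are finite for every $\delta$.
\item[(b)] $\sup_Q\sigma(Q)/\ell(Q)^k<\infty$, and for every $\delta$ there is $C_\delta$ such that
\[
\sum_{Q\subset R,\ \sigma(3Q)>\delta\ell(Q)^k}\beta_\sigma(Q)^2\ell(Q)^k\le C_\delta\,\ell(R)^k\qquad\mbox{for every dyadic cube $R$.}
\]
\end{itemize}
\end{corollary}

\begin{remark}\label{r:sharp}
The estimates have the correct form. For all integers $1\le j\le m$ there is a compact set $E\subset[0,1)^n$ with $\Lambda_s(E)\le Cj$ for every $s$, $\Omega_0(E)\le Cm$, and
\[
\min\big\{\HH^k(E),\,\MM_{8^{-m}}(E)\big\}\ge2^{-k}\binom mj .
\]
The binomial coefficient is at least $m^{j/2}$ when $m\ge j^2$. In this range Theorem \ref{t:main} and Corollary \ref{c:log} are thus optimal up to the value of $C$. There is also a compact set with $\Lambda_s(E)\le C$ for every $s$ and $\HH^k(E)=\infty$, so $\Omega$ cannot be dropped. When $\Omega$ is comparable to $\Lambda$, we do not know whether the bound can be lowered to $e^{C(1+\Lambda)}$.
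\end{remark}

\subsection{Measure bounds in geometric analysis}
As explained in \cite{DF}, the method of Naber and Valtorta \cite{NV} for a $k$-dimensional singular set has three parts:
\begin{itemize}
\item[(i)] a Reifenberg theorem for measures;
\item[(ii)] an estimate of the $\beta$-numbers by the increments of a monotone quantity;
\item[(iii)] a covering argument, organized by the successive drops of that quantity.
\end{itemize}
The theorem of \cite{DF} makes (iii) unnecessary for rectifiability. Its authors observe that it does not give local finiteness of the measure, and raise the possibility of streamlining that part as well. The next statement addresses this point. In the applications $w_i(x)$ is a multiple of the increment of the monotone quantity at $x$ across a few scales around $2^{-i}$.

\begin{corollary}\label{c:NV}
Let $E\subset[0,1)^n$ be a Borel set and let $w_i:E\to[0,\infty)$, $i\ge0$, be Borel functions with $\sum_iw_i\le M$. Assume that, for every dyadic cube $Q$ of side $2^{-i}$ and every finite measure $\mu$ carried by $E$,
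\begin{equation}\label{e:ii}
\beta_\mu(Q)^2\le\ell(Q)^{-k}\int_{3Q}w_i\,d\mu .
\end{equation}
Then $\MM_{2^{-m}}(E)\le m^{C(1+M)}$ for all $m\ge2$.

Assume in addition that for every $t>0$ there is $\varepsilon>0$ such that, for each such $Q$, either $\{x\in E\cap3Q:w_i(x)<\varepsilon\}$ lies within distance $t\ell(Q)$ of a $(k-1)$-plane, or $E\cap3Q$ lies within distance $t\ell(Q)$ of a $k$-plane. Then $\sup_{s\le1}\MM_s(E)<\infty$, and in particular $\HH^k(E)<\infty$.
\end{corollary}

The sets of Remark \ref{r:sharp} satisfy \eqref{e:ii}. Therefore (i) and (ii) do \emph{not} imply finiteness of the measure. What they give is a covering bound with a power of the logarithm, in place of the loss $s^{-\varepsilon}$ familiar from quantitative stratification \cite{CN}.

The additional assumption is the usual consequence of cone splitting. The second conclusion is of course known for the singular sets treated in \cite{NV,DMSV}; here it is obtained with no monotone quantity in the hypotheses. The corollary does not settle the local finiteness of the whole singular set of an area-minimizing current, for which we do not know \eqref{e:ii} with a uniform $M$.

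\subsection{Quantitative rectifiability}
Azzam and Schul \cite{AS} introduced the coefficients
\[
\widetilde\beta_E(x,r)^2:=\inf_L\ r^{-k-2}\int_0^\infty\HH^k_\infty\big(\{y\in E\cap B_r(x):\dist(y,L)>t\}\big)\,t\,dt
\]
and used them to bound the measure of lower content regular sets. Hyde \cite{Hy} treats general sets by modifying the content. In \cite{DF} it is shown, with no lower regularity, that the points where the square function of $\widetilde\beta_E$ is finite form a rectifiable set. We obtain a measure bound in the same generality.

\begin{corollary}\label{c:content}
Let $F\subset E\subset\mathbb R^n$, with $F$ Souslin, and assume that $\int_0^1\widetilde\beta_E(x,r)^2\frac{dr}r\le M$ for all $x\in F$. Then $\HH^k(F\cap Q)\le(2+M)^{C(1+M)}\ell(Q)^k$ for every dyadic cube with $\ell(Q)\le1$.
\end{corollary}

A second example concerns the Riesz transform $\mathcal R\mu(x)=\int\frac{x-y}{|x-y|^n}\,d\mu(y)$.

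\begin{corollary}\label{c:riesz}
Let $k=n-1$ and $s=2^{-m}$ with $m\ge2$. If $E\subset[0,1)^n$ is a union of at least $s^{-k}m^a$ dyadic cubes of side $s$, then $E$ carries a nonzero $0$-Frostman measure $\mu$, with bounded Lebesgue density, such that $\int|\mathcal R\mu|^2d\mu\ge(a/C-C)\|\mu\|$.
\end{corollary}

\subsection{The argument and its sources}
If the conclusion of Theorem \ref{t:main} fails, $E$ carries a measure whose density falls by a huge factor from large scales to small ones. Each fall by a fixed factor costs a fixed amount of Jones energy, provided it starts from density of order one. After each fall we therefore discard most of the small cubes and concentrate the mass on the others. This restores the density, so that the costs add up. The main geometric point, Proposition \ref{p:whitney}, is that a single step uses up only a polynomial factor of the surplus density.

Concentrating the mass on a few subcubes is the idea of \cite{DF}. The induction on the rank of a cube is modeled on the Sauer--Shelah lemma \cite{Sa,Sh} and on Bateman's splitting number \cite{Ba}, and our examples are built from the lacunary sets of finite order which appear there. The stopping time constructions follow David and Semmes \cite{DS}. The one deep input in Theorem \ref{t:main} is part (i) above, in the form given by Edelen, Naber and Valtorta \cite{ENV}.

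\section{Geometric preliminaries}

Unless otherwise stated, constants depend only on $n$. Balls are open. We will use twice the following fact. If $\mu$ is $s$-Frostman, $V$ is a $(k-1)$-plane, $0<t<1$ and $t\ell(Q)\ge s$, then
\begin{equation}\label{e:slab}
\mu\big(\{x\in3Q:\dist(x,V)\le t\ell(Q)\}\big)\le Ct\,\ell(Q)^k .
\end{equation}
Indeed this set is covered by $Ct^{1-k}$ dyadic cubes with side in $[t\ell(Q),2t\ell(Q))$.

Let $\beta_\sigma(z,r)^2:=\inf_Lr^{-k-2}\int_{B_r(z)}\dist^2(y,L)\,d\sigma(y)$. Let $\beta_{\sigma,\varepsilon}(z,r)$ be equal to $\beta_\sigma(z,r)$ if $\sigma(B_r(z))>\varepsilon r^k$, and to $0$ otherwise. The following is \cite[Corollary 2.13, part U]{ENV}, rescaled and with its three small parameters set equal to $\varepsilon$.

\begin{theorem}\label{t:ENV}
Let $\sigma$ be a finite Borel measure supported in a ball of radius $\rho$ and let $\varepsilon>0$. Let $z\mapsto r_z\in(0,\rho]$ be a Borel function on $\spt\sigma$ such that $\sigma(B_{r_z}(z))\le\varepsilon r_z^k$ for all $z\in\spt\sigma$. Then
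\[
\|\sigma\|\le C_0\,\varepsilon\rho^k+\sigma\Big(\Big\{z:\int_{r_z}^{2\rho}\beta_{\sigma,\varepsilon}(z,r)^2\,\frac{dr}r>\varepsilon\Big\}\Big),\qquad C_0=C_0(n).
\]
\end{theorem}

Its first consequence is that a fall of the density costs energy.

\begin{lemma}\label{l:fall}
There are $\eta_0,c_1>0$ such that the following holds for $\delta\le\eta_0$. Let $\PP\subset\QQ_s$ be a finite partition of a dyadic cube $R$. Let $\mu$ be an $s$-Frostman measure carried by $R$, with $\|\mu\|\ge\frac14\ell(R)^k$ and $\mu(3P)\le\eta_0\ell(P)^k$ for all $P\in\PP$. Then
\[
\sum_Q\beta_\mu(Q)^2\ell(Q)^k\ge c_1\ell(R)^k,
\]
where the sum is over those $Q\in\Ch(\mu)$ which are contained in $R$ and contain an element of $\PP$.
\end{lemma}

\begin{proof}
Let $\rho=\sqrt n\,\ell(R)$, define $\varepsilon$ by $C_0\varepsilon\rho^k=\frac18\ell(R)^k$, and put $\eta_0=2^{-k}\varepsilon$. For $z\in P\in\PP$ let $r_z=\ell(P)$. For $z\in\overline R\setminus R$ use the first $P$, in some ordering, whose closure contains $z$. Since $B_{r_z}(z)\subset3P$, Theorem \ref{t:ENV} applies. It shows that $\int_{r_z}^{2\rho}\beta_{\mu,\varepsilon}(z,r)^2\frac{dr}r>\varepsilon$ on a subset of $R$ of measure at least $\frac18\ell(R)^k$.

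Take such a point $z\in P$ and $r\in[r_z,2\rho]$. Let $Q$ be the smallest dyadic cube containing $z$ with $\ell(Q)\ge\min\{r,\ell(R)\}$. Then $P\subset Q\subset R$, $B_r(z)\cap R\subset3Q$ and $r/(2\sqrt n)\le\ell(Q)\le2r$. If $\beta_{\mu,\varepsilon}(z,r)\neq0$, then $Q$ is charged and $\beta_{\mu,\varepsilon}(z,r)^2\le2^{k+2}\beta_\mu(Q)^2$. Hence the sum of $\beta_\mu(Q)^2$ over the charged cubes between $P$ and $R$ is at least $\varepsilon/C$. We integrate in $z$ and use $\mu(Q)\le\ell(Q)^k$.
\end{proof}

The second consequence is a packing estimate for the holes of a measure. One should think of the point $z_Q$ below as lying on the plane spanned by the measure in $Q$, but away from the place where the measure continues to smaller scales.

\begin{lemma}\label{l:holes}
For every $K\ge2$ there are $\delta_1(n,K)>0$ and $C(n,K)$ with the following property. Let $\lambda$ be $s$-Frostman, let $d:\mathbb R^n\to(0,\infty)$ be $1$-Lipschitz and let $\GG\subset\QQ_s$ be finite. Assume that for each $Q\in\GG$ there is a point $z_Q$ such that
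\begin{itemize}
\item[(a)] $\ell(Q)^k\le K\lambda(Q)$ and $\dist(z_Q,Q)\le K\ell(Q)$;
\item[(b)] $\ell(Q)^k\dist^2(z_Q,L)\le K\int_Q\dist^2(y,L)\,d\lambda(y)$ for every $k$-plane $L$;
\item[(c)] $K^{-1}\ell(Q)\le d(z_Q)\le K\ell(Q)$.
\end{itemize}
If $\delta\le\delta_1$, then $\sum_{Q\in\GG}\ell(Q)^k\le C\,(\|\lambda\|+J(\lambda))$.
\end{lemma}

\begin{proof}
In this proof constants depend on $n$ and $K$. Set $b(P)=\beta_\lambda(P)^2$ if $P\in\Ch(\lambda)$ and $b(P)=0$ otherwise. We will choose an integer $H$ and a number $\tau>0$. For $T\in\GG$, let $\GG(T)$ consist of the cubes $Q\in\GG$ with $Q\subset T$ such that
\begin{equation}\label{e:stop}
\#\{P\in\GG:Q\subset P\subset T\}\le H\qquad\mbox{and}\qquad\sum_{P\ \mathrm{dyadic},\ Q\subset P\subset T}b(P)\le\tau .
\end{equation}
Every point belongs to at most $H$ cubes of $\GG(T)$. We first show that, for suitable $H$, $\tau$ and $\delta_1$,
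\begin{equation}\label{e:tree}
\sum_{Q\in\GG(T)}\ell(Q)^k\le\tfrac12H\lambda(T).
\end{equation}

The measure $\sigma:=H^{-1}\sum_{Q\in\GG(T)}\ell(Q)^k\delta_{z_Q}$ is supported in a ball of radius $\rho=(K+\sqrt n)\ell(T)$. Fix $\varepsilon=\varepsilon(n,K)$ so that $C_0\varepsilon\rho^k\le\ell(T)^k/(2K)\le\lambda(T)/2$, and set $r_z=d(z)/2$.

Let $z=z_Q$ with $Q\in\GG(T)$ and let $r\in[r_z,2\rho]$. If $Q'\in\GG(T)$ and $z_{Q'}\in B_r(z)$, then (c) gives $\ell(Q')\le K(d(z)+r)\le3Kr$. This applies in particular to $Q$. By (a), all points of $Q'$ are then within distance $C_1r$ of $Q$. Let $P$ be the smallest dyadic cube with $Q\subset P\subset T$ and $\ell(P)>C_1r$, or let $P=T$ if there is none. Then $C^{-1}r\le\ell(P)\le Cr$, and all the cubes $Q'$ above lie in $3P$. From (a), (b) and the bound on the overlap we get
\[
\sigma(B_r(z))\le K\lambda(3P),\qquad\int_{B_r(z)}\dist^2(y,L)\,d\sigma\le K\int_{3P}\dist^2(y,L)\,d\lambda
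\]
for every $L$. If $\delta\le\delta_1:=\varepsilon/C$, it follows that $\beta_{\sigma,\varepsilon}(z,r)^2\le Cb(P)$. Thus
\[
\int_{r_z}^{2\rho}\beta_{\sigma,\varepsilon}(z,r)^2\,\frac{dr}r\le C\tau .
\]
When $r=r_z$ we also have $d(z_{Q'})\ge r_z$, hence $\ell(Q')\ge r_z/K$. There are then at most $C$ cubes $Q'$, so $\sigma(B_{r_z}(z))\le Cr_z^k/H$. Choose $\tau\le\varepsilon/C$ and $H\ge C/\varepsilon$. Theorem \ref{t:ENV} gives $\|\sigma\|\le\lambda(T)/2$, which is \eqref{e:tree}.

\medskip

Let $\Next(T)$ be the family of maximal cubes of $\GG\setminus\GG(T)$ strictly contained in $T$. We call \emph{tops} the maximal cubes of $\GG$ and, recursively, the elements of $\Next(T)$ for each top $T$. If $Q\in\GG$ and $T$ is the smallest top containing it, then $Q=T$ or $Q\in\GG(T)$. By (a) and \eqref{e:tree},
\[
\sum_{Q\in\GG}\ell(Q)^k\le(K+H)\,\Sigma,\qquad\mbox{where }\Sigma:=\sum_{T\ \mathrm{top}}\lambda(T)<\infty .
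\]

A cube $Q\in\Next(T)$ which satisfies the second condition in \eqref{e:stop} violates the first, so it is contained in $H$ cubes of $\GG(T)$. By \eqref{e:tree} and the Frostman property, such cubes have total measure at most $\lambda(T)/2$. Every other $Q\in\Next(T)$ satisfies $\tau\lambda(Q)\le\lambda(Q)\sum_{Q\subset P\subset T}b(P)$. The tops containing a given point form a chain, and a dyadic cube lies between at most two pairs of consecutive elements of that chain. Summing over all tops, we obtain
\[
\Sigma\le\|\lambda\|+\frac\Sigma2+\frac2\tau\sum_Pb(P)\lambda(P)\le\|\lambda\|+\frac\Sigma2+\frac2\tau J(\lambda),
\]
and the lemma follows.
\end{proof}

\section{The content of the Whitney cubes}\label{s:whitney}

We fix once and for all $\eta=\eta(n)>0$ so small that
\begin{equation}\label{e:eta}
6\sqrt n\,\eta\le1\qquad\mbox{and}\qquad(1+3^{n+1}\sqrt n)\,\eta\le\eta_0 .
\end{equation}
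Let $R\in\QQ_s$ and let $\lambda$ be an $s$-Frostman measure carried by $E\cap R$ with $\|\lambda\|=\ell(R)^k$.

\begin{definition}\label{d:tree}
The \emph{tree} $\TT$ of $\lambda$ consists of the dyadic cubes $Q\subset R$ such that $\lambda(3P)\ge\eta\ell(P)^k$ for all dyadic $P$ with $Q\subset P\subset R$. Assuming that $\TT$ is finite, we set
\[
d(x):=\min_{Q\in\TT}\big(\ell(Q)+\dist(x,Q)\big).
\]
We denote by $\PP$ the family of maximal dyadic subcubes of $R$ which are not in $\TT$, and by $\WW$ the family of maximal dyadic cubes $S\subset R$ with $\ell(S)\le\eta\inf_Sd$.
\end{definition}

Note that $R\in\TT$. The function $d$ is $1$-Lipschitz, is bounded below by $\ell_{\min}:=\min_{Q\in\TT}\ell(Q)$, and is at most $\ell(R)$ on $R$. Both $\PP$ and $\WW$ are finite partitions of $R$ into proper subcubes. We need three elementary properties.

First, the parent of $S\in\WW$ violates the defining inequality, so $2\ell(S)>\eta(d(x)-2\sqrt n\,\ell(S))$ for $x\in S$. Hence
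\begin{equation}\label{e:whitney}
\tfrac13\eta\,d(x)\le\ell(S)\le\eta\,d(x)\qquad\mbox{for all }x\in S\in\WW .
\end{equation}
Second, the parent of $P\in\PP$ belongs to $\TT$, so that $d\le3\sqrt n\,\ell(P)$ on $3P$. Therefore
\begin{equation}\label{e:exit}
\lambda(3P)<\eta\,\ell(P)^k,\qquad\mbox{and}\qquad\ell(S)\le3\sqrt n\,\eta\,\ell(P)<\ell(P)\quad\mbox{if $S\in\WW$ meets $3P$.}
\end{equation}
Third, for each $S\in\WW$ there is $Q_S\in\TT$ with
\begin{equation}\label{e:QS}
S\subset3Q_S\qquad\mbox{and}\qquad\tfrac1{12}\eta\,\ell(Q_S)\le\ell(S)\le\eta\,\ell(Q_S).
\end{equation}
To see this, pick $x\in S$. If $\ell(R)<2d(x)$, take $Q_S=R$. Otherwise take a cube which realizes $d(x)$, and let $Q_S$ be its ancestor with side in $[2d(x),4d(x))$.

The main tool for Theorem \ref{t:main} is the following estimate, in which the depth of the tree does not appear.

\begin{proposition}\label{p:whitney}
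There are $\delta_0(n)\in(0,\eta)$ and $C_2(n)$ such that, if $\delta\le\delta_0$, $\TT$ is finite and $\ell_{\min}\ge C_2s$, then
\[
\sum_{S\in\WW}\CC_s(E\cap S)\le C\big(1+\Lambda_s(E)+\Omega_s(E)\big)\,\ell(R)^k .
\]
\end{proposition}

\begin{proof}
For $C_2$ large we have $\WW\subset\QQ_s$, so $\CC_s(E\cap S)\le\ell(S)^k$. Since $\delta<\eta$, all cubes of $\TT$ are charged by $\lambda$. We can thus choose $k$-planes $L_Q$ such that the sets $O_Q:=\{y\in E\cap3Q:\dist(y,L_Q)>\delta\ell(Q)\}$ satisfy
\begin{equation}\label{e:outliers}
\sum_{Q\in\TT}\CC_s(O_Q)\le(1+\Omega_s(E))\,\ell(R)^k .
\end{equation}
Put $\eta_1=3^{-n}\eta/2$. We call $S\in\WW$ a \emph{hole} if, for $Q=Q_S$, we have $E\cap S\not\subset O_Q$ and $\CC_s(O_Q)<\eta_1\ell(Q)^k$. If $S$ is not a hole, then $\CC_s(E\cap S)\le\eta_1^{-1}\CC_s(O_{Q_S})$. By \eqref{e:QS} the map $S\mapsto Q_S$ is at most $C$-to-one, so these cubes are taken care of by \eqref{e:outliers}. It remains to bound the sum of $\ell(S)^k$ over the holes.

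Let $S$ be a hole and write $Q=Q_S$, $\ell=\ell(Q)$, $L=L_Q$. There is $y\in S$ with $\dist(y,L)\le\delta\ell$. By \eqref{e:whitney} and \eqref{e:QS} we have $\ell/12\le d(y)\le3\ell$. One of the $3^n$ cubes which form $3Q$, call it $Q'$, has $\lambda(Q')\ge2\eta_1\ell^k$. Since $\lambda$ is $s$-Frostman and carried by $E$, the part of $3Q$ at distance more than $\delta\ell$ from $L$ has measure at most $\CC_s(O_Q)$. Hence
\[
U:=\{x\in Q':\dist(x,L)\le\delta\ell\}\qquad\mbox{satisfies}\qquad\lambda(U)\ge\eta_1\ell^k .
\]
Let $\theta=\lambda(U)^{-1}\lambda\res U$ and let $\bar x$ be its barycenter. Denote by $\pi$ the orthogonal projection onto the linear space $L_0$ parallel to $L$.

Take a unit vector $e\in L_0$ and $t\in(0,\frac12)$ with $t\ge\delta$. The set $\{x\in U:|(x-\bar x)\cdot e|\le t\ell\}$ lies within distance $2t\ell$ of a $(k-1)$-plane. By \eqref{e:slab} we can fix $t=t(n)$ so that its $\theta$-measure is at most $\frac12$. For this we require $\delta_0\le t$ and $C_2\ge1/t$. It follows that the covariance operator
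\[
\Gamma:=\int\pi(x-\bar x)\otimes\pi(x-\bar x)\,d\theta(x)
\]
is at least $t^2\ell^2/2$ on $L_0$. Define
\[
g(x):=1+\pi(x-\bar x)\cdot\Gamma^{-1}\pi(y-\bar x),\qquad z:=\int x\,g(x)\,d\theta(x).
\]
Then $\int g\,d\theta=1$, $\pi z=\pi y$, and $|g|\le C$ on $U$, with $C$ independent of $\delta$.

The distance from a $k$-plane $L'$ is the norm of an affine map. Therefore
\begin{equation}\label{e:affine}
\dist(z,L')\le C\int\dist(x,L')\,d\theta(x)\qquad\mbox{for every $L'$.}
\end{equation}
Choosing $L'=L$ and recalling that $\pi z=\pi y$, we find $|z-y|\le C\delta\ell$. This is at most $\ell/24$ if $\delta_0$ is small, and then $\ell/24\le d(z)\le4\ell$. So the cube $Q'$ and the point $z$ satisfy (a) and (c) of Lemma \ref{l:holes} with some $K=K(n)$. They satisfy (b) by \eqref{e:affine} and the Cauchy--Schwarz inequality.

Let $\GG$ be the family of all cubes $Q'$ obtained in this way, each with one of the corresponding points $z$. Each $Q'$ comes from at most $C$ holes, all smaller than $Q'$. If $\delta_0\le\delta_1(n,K)$, Lemma \ref{l:holes} yields
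\[
\sum_{S\ \mathrm{hole}}\ell(S)^k\le C\sum_{Q'\in\GG}\ell(Q')^k\le C(\|\lambda\|+J(\lambda))\le C(1+\Lambda_s(E))\,\ell(R)^k .\qedhere
\]
\end{proof}

We also need a way of selecting cubes which respects all dyadic sums at once. The proof is a deterministic form of the pivotal method of Deville and Till\'e \cite{DeT}.

\begin{lemma}\label{l:select}
Let $P_1,\dots,P_q$ be disjoint dyadic subcubes of $R$ and let $0\le a_i\le b_i$. There is $I\subset\{1,\dots,q\}$ such that
\[
\sum_ia_i-\max_ib_i\le\sum_{i\in I}b_i\le\sum_ia_i
\]
and, for every dyadic cube $Q$ which contains some $P_i$,
\[
\sum_{i\in I,\ P_i\subset Q}b_i\le\sum_{P_i\subset Q}a_i+\max_{P_i\subset Q}b_i .
\]
\end{lemma}

\begin{proof}
Start with $x_i=a_i$, and call $i$ \emph{free} if $0<x_i<b_i$. Given two free indices, we can increase one of the two values and decrease the other by the same amount, until one of them is no longer free. We visit the dyadic subcubes $Q$ of $R$ which contain some $P_i$ in order of increasing size. In each of them we repeat this move until at most one index with $P_i\subset Q$ is free. At that moment $\sum_{P_i\subset Q}x_i$ still has its initial value, and afterwards at most one of its terms changes. After visiting $R$ we set the last free value, if any, equal to $0$. Then $I=\{i:x_i=b_i\}$ has the required properties.
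\end{proof}

\section{Proof of Theorem \ref{t:main}}

Let $\delta_0$ be as in Proposition \ref{p:whitney}, and note that $\delta_0<\eta\le\eta_0$. With $c_1$ as in Lemma \ref{l:fall}, set
\[
N:=\lfloor\Lambda/c_1\rfloor+1,\qquad\gamma:=\frac1{2N},\qquad A:=C_3N^{n+1}(1+\Lambda+\Omega),
\]
where $C_3=C_3(n)$ is a large constant.

\begin{definition}
Let $0\le j\le N$. A cube $Q\in\QQ_s$ \emph{has rank $j$} if $E\cap Q$ carries an $s$-Frostman measure $\mu$ such that
\begin{equation}\label{e:rank}
\frac{1-j\gamma}2\,\ell(Q)^k\le\|\mu\|\le\frac12\,\ell(Q)^k\qquad\mbox{and}\qquad\sum_{P\in\Ch(\mu),\ P\subset Q}\beta_\mu(P)^2\ell(P)^k\ge jc_1\|\mu\| .
\end{equation}
A cube may have several ranks. We denote by $G_j(Q)$ the union of the cubes of rank $j$ contained in $Q$.
\end{definition}

We call a finite measure $\nu$ carried by $E$ \emph{admissible} if $\nu(P)\le\ell(P)^k$ for all dyadic cubes of side $s$ (when $s>0$), or for all dyadic cubes below some positive size (when $s=0$). Restrictions of admissible measures to Borel sets are admissible. The theorem follows from the next lemma.

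\begin{lemma}\label{l:key}
For every $0\le j\le N$, every admissible $\nu$ and every $Q\in\QQ_s$,
\[
\nu\big(Q\setminus G_j(Q)\big)\le A^j\,\ell(Q)^k .
\]
\end{lemma}

Indeed, no cube has rank $N$, because $Nc_1>\Lambda$. Hence $\nu(Q)\le A^N\ell(Q)^k$ for every admissible $\nu$, and $A^N\le(2+\Lambda+\Omega)^{C(1+\Lambda)}$.

If $s>0$, we choose one point of $E$ in each cube of side $s$ which meets $E\cap Q$, and give it mass $s^k$. This measure is admissible and has mass $\MM_s(E\cap Q)$.

If $s=0$, Davies' theorem \cite{Da} shows that $\HH^k(E\cap Q)$ is the supremum of $\HH^k(F)$ over the compact sets $F\subset E\cap Q$ of finite measure. By the upper density theorem \cite[Theorem 6.2]{Ma} and Egorov's theorem, each such $F$ has a Borel subset $F'$, with at least half of its measure, for which $C^{-1}\HH^k\res F'$ is admissible. Thus $\HH^k(E\cap Q)\le2CA^N\ell(Q)^k$. In both cases Theorem \ref{t:main} follows.

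\begin{proof}[Proof of Lemma \ref{l:key}]
We argue by induction on $j$. Suppose that the estimate fails for some $j$, $\nu$ and $Q$, and holds for all smaller indices. Replacing $\nu$ by its restriction to $Q\setminus G_j(Q)$, we may assume that $\nu(G_j(Q))=0$ and $\nu(Q)>A^j\ell(Q)^k$. By admissibility only finitely many $P\in\QQ_s$ with $P\subset Q$ have $\nu(P)>\ell(P)^k$. Let $R$ be one of them which maximizes $\nu(P)/\ell(P)^k$, and let $D>A^j$ be the maximum. Then
\[
\lambda:=D^{-1}\,\nu\res R
\]
is an $s$-Frostman measure carried by $E\cap R$, with mass $\ell(R)^k$. We will show that $R$ has rank $j$, which contradicts $\nu(R)>0$. For $j=0$ it suffices to take $\mu=\lambda/2$. From now on $j\ge1$, and so $D>A$.

\medskip

\emph{Step 1: the tree.} Let $\TT$ be the tree of $\lambda$. If $s=0$, all sufficiently small cubes $P$ have $\lambda(3P)\le3^nD^{-1}\ell(P)^k<\eta\ell(P)^k$, so $\TT$ is finite. If $s>0$ and $\ell(P)\ge s$, admissibility gives
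\[
\lambda(3P)\le3^nD^{-1}(\ell(P)/s)^{n}\,\ell(P)^k .
\]
So $\TT$ contains no cube of side $s$, hence is finite, and $\ell_{\min}\ge\frac13(\eta C_3)^{1/n}Ns$. For $C_3$ large, Proposition \ref{p:whitney} applies in both cases.

Choose an integer $p$ with $\gamma/4<2^{-p}\le\gamma/2$. Divide each $S\in\WW$ into $2^{pn}$ congruent dyadic cubes, and call the resulting partition $\WW'$. By \eqref{e:whitney} its cubes have side at least $\eta\ell_{\min}/(24N)$. Thus $\WW'\subset\QQ_s$ if $C_3$ is large.

\medskip

\emph{Step 2: small cubes of rank $j-1$ carry almost all the mass.} For $S'\in\WW'$ we claim that
\begin{equation}\label{e:lost}
\nu\big(S'\setminus G_{j-1}(S')\big)\le A^{j-1}\,\CC_s(E\cap S').
\end{equation}
In computing this content it is enough to use coverings by cubes $Q_i\subset S'$. For these $G_{j-1}(Q_i)\subset G_{j-1}(S')$. Since $\nu$ is carried by $E$, \eqref{e:lost} follows by applying the inductive hypothesis to each $Q_i$.

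We sum \eqref{e:lost} over $\WW'$ and use Proposition \ref{p:whitney}:
\[
\lambda\Big(R\setminus\bigcup_{S'\in\WW'}G_{j-1}(S')\Big)\le\frac{2^{pn}}A\sum_{S\in\WW}\CC_s(E\cap S)\le\frac{C(8N)^n(1+\Lambda+\Omega)}A\,\ell(R)^k<\frac\gamma2\,\ell(R)^k,
\]
again for $C_3$ large. Each $G_{j-1}(S')$ is the disjoint union of the maximal cubes of rank $j-1$ contained in $S'$. We can therefore find finitely many disjoint cubes $P_1,\dots,P_q$ of rank $j-1$, each contained in an element of $\WW'$, such that
\[
\sum_i\lambda(P_i)\ge\Big(1-\frac\gamma2\Big)\ell(R)^k .
\]
Let $\mu_i$ be a measure carried by $E\cap P_i$ as in \eqref{e:rank}, with $j-1$ in place of $j$.

\medskip

\emph{Step 3: the new measure.} We apply Lemma \ref{l:select} with $a_i=\lambda(P_i)$ and $b_i=\ell(P_i)^k$, and define
\[
\mu:=\sum_{i\in I}\mu_i .
\]
Since $\max_ib_i\le\frac\gamma2\ell(R)^k$, we have $(1-\gamma)\ell(R)^k\le\sum_{i\in I}b_i\le\ell(R)^k$. Hence
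\[
\frac14\le\frac{1-j\gamma}2\le\frac{(1-(j-1)\gamma)(1-\gamma)}2\le\frac{\|\mu\|}{\ell(R)^k}\le\frac12 ,
\]
which is the first condition in \eqref{e:rank}.

Let $P'\in\QQ_s$. If $P'$ is contained in some $P_i$, then $\mu(P')\le\mu_i(P')\le\ell(P')^k$. Otherwise $P'$ contains every $P_i$ which it meets, and Lemma \ref{l:select} gives
\begin{equation}\label{e:local}
\mu(P')\le\tfrac12\lambda(P')+\tfrac12\max_{P_i\subset P'}\ell(P_i)^k\le\ell(P')^k ,
\end{equation}
where an empty maximum is $0$. Thus $\mu$ is $s$-Frostman, with no loss in the constant.

\medskip

\emph{Step 4: the energy.} Let $P\in\PP$. By \eqref{e:exit}, every $P_i$ which meets $3P$ has side at most $3\sqrt n\,\eta\,\ell(P)<\ell(P)$. We can then apply \eqref{e:local} to each of the $3^n$ cubes which form $3P$. Together with \eqref{e:exit} and \eqref{e:eta} this gives
\[
\mu(3P)\le\big(\eta+3^n(3\sqrt n\,\eta)^k\big)\ell(P)^k\le\eta_0\,\ell(P)^k .
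\]
By Lemma \ref{l:fall}, the charged subcubes of $R$ which contain an element of $\PP$ contribute at least $c_1\ell(R)^k\ge c_1\|\mu\|$ to the energy of $\mu$. By \eqref{e:exit}, none of them is contained in any $P_i$.

On the other hand, $\mu\ge\mu_i$ for $i\in I$, so $\Ch(\mu_i)\subset\Ch(\mu)$ and $\beta_{\mu_i}\le\beta_\mu$. The subcubes of $P_i$ therefore contribute at least $(j-1)c_1\|\mu_i\|$. Altogether,
\[
\sum_{P\in\Ch(\mu),\ P\subset R}\beta_\mu(P)^2\ell(P)^k\ge c_1\|\mu\|+(j-1)c_1\sum_{i\in I}\|\mu_i\|=jc_1\|\mu\| .
\]
Hence $R$ has rank $j$, and the proof is complete.
\end{proof}

\section{Proofs of the corollaries and of Remark \ref{r:sharp}}

Except in the proof of Corollary \ref{c:iff}, we take $\delta=\delta_0$. For an $s$-Frostman measure $\mu$ we have $\beta_\mu(Q)^2+\omega_E(Q)\le C$. Moreover the cubes $3Q$ of a given size have overlap $3^n$. Thus for each fixed $\ell$
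\begin{equation}\label{e:generation}
\sum_{Q\in\Ch(\mu),\ \ell(Q)=\ell}\big(\beta_\mu(Q)^2+\omega_E(Q)\big)\ell^k\le C\|\mu\| .
\end{equation}
If $s\le1$ and $\mu$ is carried by a unit dyadic cube, then $\|\mu\|\le1$ and all charged cubes have side at most $C$.

\begin{proof}[Proof of Corollary \ref{c:log}]
At most $m+C$ generations contain charged cubes. By \eqref{e:generation}, $\Lambda_s(E)+\Omega_s(E)\le Cm$, and Theorem \ref{t:main} gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:iff}]
Assume (a). By Theorem \ref{t:main} there is $K\ge1$ with $\sigma(Q)\le K\ell(Q)^k$ for all $Q$. For each $R$ the measure $K^{-1}\sigma\res3R$ is $0$-Frostman and carried by $E$. The bound on its energy, with $\delta/K$ in place of $\delta$, is the Carleson condition in (b).

Assume (b), and let $\mu$ be $0$-Frostman and carried by $E$. Since $\CC_0\le C\HH^k$, we have $\mu\le C\sigma$ and, by Chebyshev's inequality,
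\[
\beta_\mu(Q)^2+\delta^2\omega_E(Q)\le C\beta_\sigma(Q)^2 .
\]
Each $Q\in\Ch(\mu)$ has $\sigma(3Q)>C^{-1}\delta\ell(Q)^k$. Going through $\Ch(\mu)$ in order of decreasing size, select a maximal family $\{R_i\}$ for which the cubes $3R_i$ are disjoint. Then $\sum_i\ell(R_i)^k\le\|\mu\|/\delta$. Every charged cube is contained, for some $i$, in one of the $5^n$ dyadic cubes of side $\ell(R_i)$ around $R_i$. Applying (b) to these cubes we obtain (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:NV}]
Let $s\le1$ and let $\mu$ be $s$-Frostman and carried by $E$. We sum \eqref{e:ii} over the cubes of side at most $1$ and use \eqref{e:generation} for the larger ones. This gives $\Lambda_s(E)\le3^nM+C$, and the first claim follows from Corollary \ref{c:log}.

For the second, fix $t=t(n)\le\delta$ so that the right hand side of \eqref{e:slab} is at most $\frac\delta2\ell(Q)^k$, and let $\varepsilon$ correspond to $t$. Let $Q$ be a charged cube with $s/t\le\ell(Q)=2^{-i}\le1$ and $\omega_E(Q)>0$. Then the first alternative holds, so $\mu(3Q\cap\{w_i\ge\varepsilon\})\ge\frac\delta2\ell(Q)^k$. Hence
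\[
\omega_E(Q)\,\ell(Q)^k\le\frac C\varepsilon\int_{3Q}w_i\,d\mu .
\]
The charged cubes outside this range of sizes belong to at most $C$ generations. Thus $\Omega_s(E)\le C(1+M/\varepsilon)$, and we conclude by Theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:content}]
We may assume that $F$ lies in a unit dyadic cube. Let $\mu$ be $0$-Frostman and carried by $F$. On subsets of $F$, both $\mu$ and $\CC_0$ are at most $C\HH^k_\infty$. Hence, for $x\in3Q$ and $4\sqrt n\,\ell(Q)\le r\le8\sqrt n\,\ell(Q)$,
\[
\beta_\mu(Q)^2+\omega_F(Q)\le C\widetilde\beta_E(x,r)^2 .
\]
For each $x\in F$, the sum of the left hand side over the cubes with $x\in3Q$ and $8\sqrt n\,\ell(Q)\le1$ is therefore at most $CM$. We integrate with respect to $\mu$ and use $\ell(Q)^k\le\mu(3Q)/\delta$ for charged cubes. The larger cubes are handled by \eqref{e:generation}. We find $\Lambda_0(F)+\Omega_0(F)\le C(1+M)$, and Theorem \ref{t:main} applies.
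\end{proof}

\begin{proof}[Proof of Corollary \ref{c:riesz}]
By Corollary \ref{c:log}, $E$ carries an $s$-Frostman measure $\nu\ne0$ with $J(\nu)\ge(a/C-2)\|\nu\|$. Spread the mass of each cube of side $s$ uniformly over that cube, and call the result $\mu$. This measure is $0$-Frostman. For $Q\in\QQ_s$ we have $\mu(3Q)=\nu(3Q)$ and
\[
\beta_\nu(Q)^2\ell(Q)^k\le2\beta_\mu(Q)^2\ell(Q)^k+C\big(s/\ell(Q)\big)^2\mu(3Q).
\]
Comparing cubes with balls as in the previous proof, we obtain
\[
J(\nu)\le C\iint_0^\infty\beta_\mu(x,r)^2\,\frac{\mu(B_r(x))}{r^k}\,\frac{dr}r\,d\mu(x)+C\|\mu\| .
\]
We now use the theorem of D\k{a}browski and Tolsa \cite{DT}, due to Azzam and Tolsa \cite{AT} when $n=2$. For a compactly supported measure with bounded density and $\mu(B_r(x))\le Cr^{n-1}$, it bounds the double integral by $C(\int|\mathcal R\mu|^2d\mu+\|\mu\|)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Remark \ref{r:sharp}]
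Let $Z$ be the set of numbers $\sum_{l=1}^me_l8^{-l}$, where $e_l\in\{0,1\}$ and $\sum_le_l\le j$. We set $e_l=0$ for all other integers $l$, and define
\[
E:=[0,\tfrac12]^k\times Z\times\{0\}\subset\mathbb R^k\times\mathbb R\times\mathbb R^{n-k-1}.
\]
The set $Z$ consists of at least $\binom mj$ distinct multiples of $8^{-m}$, which gives the lower bounds.

Given a dyadic cube $Q$, let $h$ be the integer with $8^{-h-1}<4\ell(Q)\le8^{-h}$. Two elements of $Z$ whose digits first differ in position $l$ are at distance at least $\frac678^{-l}$. Hence all points of $E\cap3Q$ have the same digits $e_l$ for $l\le h$. Let $L$ be the horizontal $k$-plane at height $\sum_{l\le h}e_l8^{-l}$. For $y\in E\cap3Q$ we have
\[
\ell(Q)^{-2}\dist^2(y,L)\le C\sum_{l>h}e_l(y)\,8^{h-l}.
\]
The right hand side depends only on $y$ and $\ell(Q)$, and its sum over all dyadic sidelengths is at most $Cj$. This proves \eqref{e:ii} with $M=Cj$, as well as $\Lambda_s(E)\le Cj$ for every $s$. If $h\ge m$, then $E\cap3Q\subset L$ and $\omega_E(Q)=0$. So \eqref{e:generation} gives $\Omega_0(E)\le Cm$.

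Finally, take $j=1$ and $m=\infty$, that is, $Z=\{0\}\cup\{8^{-l}:l\ge1\}$. The same computation gives \eqref{e:ii} and $\Lambda_s(E)\le C$, while $E$ is compact and $\HH^k(E)=\infty$.
\end{proof}

\end{document}
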